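\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\GF}{GF}

\begin{document}

\title{Varieties whose members of a single rank are free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{08B20 (08A40, 08C15)}

\begin{abstract}
We prove that if a variety has algebras of rank $n\ge3$, and all algebras of that one rank are free, then its $n$-generated algebras lie in a subvariety equivalent to sets, pointed sets, vector spaces or affine spaces. If $n\ge4$ and the basic operations have arity at most $n$, then the whole variety is of one of these types. These bounds are sharp. We also treat rank $2$, and quasivarieties whose finitely generated members are free.
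\end{abstract}

\maketitle

\section{Introduction}

This paper asks how many algebras of a variety must be free in order to determine the structure of the variety.

Givant \cite{givant} showed that, up to definitional equivalence, the nontrivial varieties with only free members are those of
\begin{itemize}
\item sets,
\item pointed sets,
\item vector spaces over a fixed division ring, and
\item affine spaces over a fixed division ring.
\end{itemize}
We call these varieties \emph{standard}. We allow the zero of a pointed set or vector space to be named by a constant unary term instead of a nullary one, in which case the one-element algebra is not free.

Answering a question of Campion \cite{campion}, Kearnes, Kiss and Szendrei \cite{kks} obtained Givant's list from the assumption that all finitely generated algebras are free. For locally finite varieties they needed this only for algebras of large rank, where the \emph{rank} of an algebra is the least size of a generating set. They also showed that freeness of the algebras of small rank does not force a variety to be standard. More recently, Kearnes, Moorhead and Szendrei \cite{kms} classified the locally finite varieties in which subalgebras of free algebras are free.

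Here we make an assumption about one rank only. Say that a variety $\V$ is \emph{free in rank $n$} if it has algebras of rank $n$ and each of them is free. This turns out to be the same as having exactly one algebra of rank $n$ up to isomorphism. Our main result, Theorem~\ref{main}, is the following.
\begin{quote}
\emph{For $n\ge3$, a variety $\V$ is free in rank $n$ if and only if its free algebra on $n$ generators generates a standard variety.}
\end{quote}
There is no finiteness hypothesis, and nothing is assumed about smaller or larger ranks. In particular we do not assume that the one-element algebra or any simple algebra is free, which is the starting point of \cite{kks}. The statement is false for $n=2$, and Theorem~\ref{ranktwo} determines the exceptions.

It follows that a variety is standard if it is free in infinitely many ranks. This contains the main theorem of \cite{kks}. It also follows that a variety whose basic operations have arity at most $n$, where $n\ge4$, is standard if it is free in rank $n$. For example, a variety of groupoids is standard exactly when it has a unique algebra of rank $4$.

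In Section~4 we turn to quasivarieties whose finitely generated members are free. We find sets, locally free modules and affine modules over semifirs, and one further family, whose term operations are injective in their essential variables. We characterize that family but do not list its members. In the last section we settle the large rank question of \cite{kks} without local finiteness and show that our bounds are sharp.

The proofs are elementary. Their core, Theorem~\ref{palfy}, is an analogue for infinite algebras of P\'alfy's theorem \cite{palfy} on finite algebras whose nonconstant unary polynomials are permutations. A similar dichotomy occurs in Urbanik's representation theorem \cite{urbanik}, under different hypotheses. The maximality argument in Lemma~\ref{critical} is modelled on the proof of Magari's theorem, which is also used in \cite{kks}.

\section{Polynomials and affine algebras}

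Background for this section can be found in \cite{bs,szendrei}. Term operations will have positive arity, a nullary symbol being regarded as a constant unary operation. An algebra is \emph{essentially unary} if no term operation depends on two variables. We write $\Clo_n(\m B)$ for the algebra of $n$-ary term operations of $\m B$, and $\Pol_1(\m B)$ for the algebra of its unary polynomial operations. The latter is the subalgebra of $\m B^B$ generated by the constants and the identity function $x$.

\begin{df}
An algebra has the \emph{two-point property} if any two unary polynomial operations that agree at two distinct points are equal. A \emph{shift} is a ternary operation $m$ that depends on its second variable and satisfies $m(x,y,y)=x$.
\end{df}

In the next three lemmas, $\m B$ is an algebra with at least three elements that has the two-point property.

\begin{lm}\label{cancel}
If a polynomial $f(x,\m y)$ of $\m B$ depends on $x$, then $x\mapsto f(x,\m u)$ is injective for every tuple $\m u$.
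\end{lm}

\begin{proof}
A unary polynomial that is not injective agrees with a constant at two points, so it is constant. We must therefore show that if $f(x,\m u)$ is constant for one $\m u$, then it is constant for all $\m u$. Changing one coordinate at a time, we may assume that $f$ is binary.

Suppose that $f(x,u)$ is constant. If $b\ne u$, then $f(y,y)$ and $f(b,y)$ agree at $y=b$ and at $y=u$, so they are equal. Choose distinct $b,b'\ne u$. Then $f(b,y)=f(b',y)$ for every $y$, so $x\mapsto f(x,y)$ is constant for every $y$.
\end{proof}

\begin{lm}\label{group}
Suppose that $\m B$ has a polynomial shift $m$, and let $0\in B$. Then $B$ is a subset of an abelian group $G$ with zero element $0$, in such a way that the following hold.
\begin{enumerate}
\item For $x,y,z,w\in B$, we have $x-y=w-z$ if and only if $m(v,x,y)=m(v,w,z)$ for all $v\in B$.
\item Every polynomial of $\m B$ has the form
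\[
f(x_1,\dots,x_k)=f(\m 0)+f_1(x_1)+\dots+f_k(x_k)
\]
for functions $f_i\colon B\to G$ with $f_i(0)=0$.
\item $m(v,y,z)=v+\sigma(y)-\sigma(z)$, where $\sigma(y)=m(0,y,0)$ is injective.
\end{enumerate}
\end{lm}

\begin{proof}
By Lemma~\ref{cancel}, $m(0,a,b)=0$ if and only if $a=b$. Suppose that polynomials $h(y,\m w)$ and $k(y,\m w)$ agree for all $y$ at one value of $\m w$. By the same lemma, $m(0,h,k)$ does not depend on $y$. Hence the truth of the equation $h=k$ does not depend on $y$, for any value of $\m w$. Apply this to the equations
\begin{align*}
m(m(v,y,z),y',z')&=m(m(v,y',z'),y,z),\\
m(m(v,u,z),y,u)&=m(v,y,z).
\end{align*}
The first holds when $y'=z'$ and when $y=z$. The second holds when $u=z$ and when $y=u$. So both hold identically.

Thus the maps $\tau_{y,z}\colon v\mapsto m(v,y,z)$ commute, and they satisfy $\tau_{y,u}\tau_{u,z}=\tau_{y,z}$ and $\tau_{y,y}=\mathrm{id}$. They generate an abelian group $G$ of permutations of $B$, which we write additively. The map $y\mapsto\tau_{y,0}$ is injective by Lemma~\ref{cancel}, and we use it to identify $B$ with a subset of $G$. Now $\tau_{y,z}=y-z$, which is (1).

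Let $f(x,\m u)$ be a polynomial. When $x=0$, the polynomial
\[
m\big(v,f(x,\m u),f(0,\m u)\big)
\]
is constant in $\m u$. By Lemma~\ref{cancel} it does not depend on any coordinate of $\m u$. So (1) gives $f(x,\m u)-f(0,\m u)=f(x,\m 0)-f(0,\m 0)$, and (2) follows by induction on $k$. Item (3) follows from (2), the identity $m(v,y,y)=v$, and Lemma~\ref{cancel}.
\end{proof}

The next lemma is a version of standard facts about affine algebras; compare \cite[Chapter~2]{szendrei}. An \emph{affine $R$-module} is a module over $R$ equipped with only the operations $\sum r_ix_i$ for which $\sum r_i=1$.

\begin{lm}\label{affine}
In the situation of Lemma~\ref{group}, suppose that $B$ is closed under $x-y+z$, and that this operation is a polynomial of $\m B$. Let $R$ be the set of unary polynomials that fix $0$.
\begin{enumerate}
\item $R$ is a ring of endomorphisms of $(B,+)$, and the polynomials of $\m B$ are the operations $c+\sum r_ix_i$ with $c\in B$ and $r_i\in R$.
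\item Every operation $\sum r_ix_i$ with $\sum r_i=1$ is a term operation.
\item If $\m B$ is idempotent, then it is term equivalent to an affine $R$-module. If $\m B$ has exactly one constant unary term operation, then it is term equivalent to an $R$-module.
\end{enumerate}
\end{lm}

\begin{proof}
[Item (1)] The set $B$ is a subgroup of $G$. Lemma~\ref{group}(2), applied to $r(x+y)$, shows that each $r\in R$ is additive. The functions $f_i$ in that lemma now belong to $R$.

[Item (2)] By (1), there is a term operation of the form $t(x,y,z,\m w)=x-y+z+e(\m w)$. Writing $\m y=(y,\dots,y)$, we get
\[
t\big(x,t(y,y,y,\m y),z,\m y\big)=x-y+z.
\]
Similarly, for $r\in R$ there is a term operation $s(x,\m w)=rx+e'(\m w)$. Then $s(x,\m y)-s(y,\m y)+y=rx+(1-r)y$ is a term operation. These operations generate all those named in (2).

[Item (3)] The first statement follows from (1) and (2). For the second, let $o$ be the value of the constant unary term operation. Uniqueness gives $t(o,\dots,o)=o$ for each term $t$, so each term operation has the form $o+\sum r_i(x_i-o)$. Conversely, this expression equals $\sum r_ix_i+(1-\sum r_i)o$, which is a term operation by (2).
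\end{proof}

\begin{thm}\label{palfy}
Let $\m B$ be an algebra with at least three elements. Suppose that, for every $b\in B$, the kernel $\alpha_b$ of evaluation at $b$ is a minimal nonzero congruence of $\Pol_1(\m B)$. Then $\m B$ has the two-point property. Moreover, either $\m B$ is essentially unary, or Lemma~\ref{affine} applies to $\m B$ and $R$ is a division ring.
\end{thm}

\begin{proof}
If $b\ne c$, then $(x,b)\in\alpha_b\setminus\alpha_c$. So $\alpha_b\cap\alpha_c$ is trivial, which is the two-point property.

Assume that $\m B$ is not essentially unary. By Lemma~\ref{cancel} it has a binary polynomial $f$ that depends on both variables. Fix $0\in B$.

The unary polynomials of the algebra $\Pol_1(\m B)$ have the form $p\mapsto g(p(x),x)$, where $g$ is a binary polynomial of $\m B$. Any two distinct $p,q\in\Pol_1(\m B)$ with $p(0)=q(0)$ generate $\alpha_0$, which contains $(x,0)$. By Maltsev's description of principal congruences, there are distinct elements $x=p_0,p_1,\dots,p_k=0$ of $\Pol_1(\m B)$ and binary polynomials $g_i$ such that
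\begin{equation}\label{chain}
\{p_{i-1}(x),p_i(x)\}=\{g_i(p(x),x),\,g_i(q(x),x)\}\qquad(1\le i\le k).
\end{equation}
Each $g_i$ depends on its first variable, and hence is injective in it. We use such a chain four times.

\smallskip
\emph{Step 1: there is a polynomial $d$, injective in each variable, with $d(x,x)=0$.}
Take $p=f(x,x)$ and $q=f(x,0)$. The last link of the chain shows that one of the polynomials
\[
d(y,x)=g_k(f(y,x),x),\qquad d(y,x)=g_k(f(y,0),x)
\]
satisfies $d(x,x)=0$. It is injective in $y$. It also depends on $x$, since otherwise $d(y,x)=d(y,y)=0$.

\smallskip
\emph{Step 2: there is a polynomial shift.}
Take $p=d(x,0)$ and $q=0$. The first link of the chain shows that one of the polynomials
\[
e(x,z)=g_1(d(x,z),x),\qquad e(x,z)=g_1(z,x)
\]
satisfies $e(x,0)=x$. It is injective in $z$, so $m(x,y,z)=e(x,d(y,z))$ is a shift. Let $G$ and $\sigma$ be as in Lemma~\ref{group}.

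\smallskip
\emph{Step 3: subtraction is a polynomial.}
Take $p=\sigma$ and $q=0$, and put $h_i(y)=g_i(y,0)$. Apply Lemma~\ref{group}(2) to the polynomial $\sigma(g_i(y,x))$. With \eqref{chain}, this gives signs $\epsilon_i=\pm1$ such that
\[
\sigma(p_i(x))-\sigma(p_{i-1}(x))
=\epsilon_i\big(\sigma(h_i(\sigma(x)))-\sigma(h_i(0))\big).
\]
Define
\[
\lambda(y)=\sum_{i=1}^k\epsilon_i\big(\sigma(h_i(y))-\sigma(h_i(0))\big).
\]
Summing the preceding equalities gives $\lambda(\sigma(x))=-\sigma(x)$. The function $w(v,y)=v+\lambda(y)$ is a polynomial of $\m B$. Indeed, it is obtained from $v$ by applying, for each $i$, either $m(\,\cdot\,,h_i(y),h_i(0))$ or $m(\,\cdot\,,h_i(0),h_i(y))$.

The unary polynomial $w(y,y)$ vanishes on the image of $\sigma$, so it vanishes everywhere by the two-point property. Hence $w(v,y)=v-y$. Then $x-y+z=w(x,w(y,z))$, and Lemma~\ref{affine} applies.

\smallskip
\emph{Step 4: $R$ is a division ring.}
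Take $p=r\in R\setminus\{0\}$ and $q=0$. Each $p_i-p_{i-1}$ lies in the left ideal $Rr$, so $1\in Rr$. Thus every nonzero element of $R$ has a left inverse.
\end{proof}

\section{Varieties that are free in one rank}

We prove the first two lemmas for quasivarieties, since Section~4 needs them in that form. Throughout, $\Q$ is a nontrivial quasivariety and $\m F_n$ is its free algebra on $x_1,\dots,x_n$. A \emph{$\Q$-congruence} is a congruence whose quotient lies in $\Q$. Freeness in rank $n$ is defined as for varieties.

\subsection{Quotients of the free algebra}

\begin{lm}\label{critical}
The following are equivalent for $n\ge1$.
\begin{enumerate}
\item $\Q$ is free in rank $n$.
\item $\Q$ has exactly one member of rank $n$, up to isomorphism.
\item $\m F_n$ has rank $n$, and $\m F_n/\theta$ has smaller rank for every nonzero $\Q$-congruence $\theta$.
\end{enumerate}
If these hold, then every surjective endomorphism of $\m F_k$, $1\le k\le n$, is injective, and $\m F_{n+1}$ has rank $n+1$.
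\end{lm}

\begin{proof}
Every member of rank $n$ is a quotient of $\m F_n$. So if such a member exists, then $\m F_n$ has rank $n$. This gives $(3)\Rightarrow(2)\Rightarrow(1)$.

Assume (1), and consider the $\Q$-congruences $\theta$ for which $\m F_n/\theta$ has rank $n$. The union of a chain of these is a $\Q$-congruence. If its quotient had fewer than $n$ generators, then finitely many pairs in the union would express $x_1,\dots,x_n$ in terms of those generators. These pairs would lie in one member of the chain, which is impossible.

By Zorn's lemma, there is therefore an $\m A\in\Q$ of rank $n$ whose proper quotients in $\Q$ all have smaller rank. By (1), $\m A$ is free over a set $X$, and $|X|\ge n$. If $|X|>n$, then $\m F_n$ is a proper quotient of $\m A$ of rank $n$. Hence $\m A\cong\m F_n$, and (3) holds.

By (3), surjective endomorphisms of $\m F_n$ are injective. A surjective endomorphism of $\m F_k$ extends to one of $\m F_n$ by fixing the other generators, so it too is injective. Finally, if $\m F_{n+1}$ were $n$-generated, there would be surjections $\m F_n\to\m F_{n+1}\to\m F_n$ with a noninjective composite.
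\end{proof}

\begin{lm}\label{evaluation}
Suppose that $\Q$ is free in rank $n\ge2$ and that $\m B=\m F_{n-1}$ has more than one element. For $b\in B$, let $\varepsilon_b\colon\m F_n\to\m B$ fix $x_1,\dots,x_{n-1}$ and send $x_n$ to $b$.
\begin{enumerate}
\item $\ker\varepsilon_b$ is a minimal nonzero $\Q$-congruence of $\m F_n$.
\item If $\varepsilon_b(s)=\varepsilon_b(t)$ for two distinct elements $b$, then $s=t$.
\item The map sending $s$ to the function $b\mapsto\varepsilon_b(s)$ is an isomorphism $\m F_n\to\Pol_1(\m B)$, and $\m B$ has the two-point property.
\item $\m F_n\cong\Clo_n(\m B)$, and $\m F_n$ and $\m B$ generate the same variety.
\end{enumerate}
\end{lm}

\begin{proof}
The kernel of $\varepsilon_b$ contains $(x_n,b)$, so it is nonzero. Let $\beta$ be a nonzero $\Q$-congruence contained in it. By Lemma~\ref{critical}, $\m F_n/\beta$ is $(n-1)$-generated. So there are surjections
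\[
\m B\longrightarrow\m F_n/\beta\longrightarrow\m B,
\]
the second induced by $\varepsilon_b$. Their composite is injective, again by Lemma~\ref{critical}. Hence the second map is injective, and $\beta=\ker\varepsilon_b$. This proves (1).

The pair $(x_n,b)$ lies in $\ker\varepsilon_c$ only if $c=b$. So these kernels are distinct, and by (1) any two of them intersect trivially. This is (2).

The map in (3) is a homomorphism onto $\Pol_1(\m B)$, so (3) follows from (2). Item (2) also shows that $n$-ary terms inducing the same operation on $\m B$ are equal in $\m F_n$. Since $\m B$ is a subalgebra of $\m F_n$, this gives (4).
\end{proof}

\subsection{The classification}

From now until the end of this section, $\m F_n$ is the free algebra of a variety $\V$. In a standard variety every algebra with more than one element is free, and the free algebra on $n\ge1$ generators has rank $n$. A standard variety is generated by any of its nontrivial members.

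\begin{lm}\label{rigid}
Suppose that $\V$ is free in rank $n\ge2$ and that $\m B=\m F_{n-1}$ has more than one element.
\begin{enumerate}
\item If $\m B$ is essentially unary, then it is term equivalent to a set or a pointed set.
\item Suppose that $B$ is a vector space over a division ring $D$, and that all term operations of $\m B$ have the form $c+\sum r_ix_i$. Then a unary term operation $rx+c$ is determined by $r$.
\end{enumerate}
\end{lm}

\begin{proof}
Identify $\m F_n$ with $\Clo_n(\m B)$. In each case we give a homomorphism $\pi$ from $\m F_n$ onto an algebra of rank $n$. By Lemma~\ref{critical}, $\pi$ is injective, and the assertion follows.

[Item (1)] By the two-point property, each term operation is either constant or of the form $u(x_i)$ with $u$ injective. Let $\pi$ send the constant operations to $0$ and $u(x_i)$ to $i$. This is a homomorphism onto an algebra on $\{1,\dots,n\}$ or $\{0,1,\dots,n\}$, each of whose operations is a projection or the constant $0$. That algebra has rank $n$. Injectivity of $\pi$ says that every $u$ is the identity, and that there is at most one constant term operation.

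[Item (2)] Let $\pi(c+\sum r_ix_i)=(r_1,\dots,r_n)$. This is a homomorphism onto an algebra whose universe lies in $D^n$ and whose operations are linear combinations. The universe contains the standard basis of $D^n$, so the algebra cannot be generated by fewer than $n$ elements.
\end{proof}

\begin{lm}\label{large}
If $\V$ is free in rank $n\ge2$ and $\m F_{n-1}$ has at least three elements, then $\m F_n$ generates a standard variety.
\end{lm}

\begin{proof}
By Lemma~\ref{evaluation}, the algebra $\m B=\m F_{n-1}$ satisfies the hypothesis of Theorem~\ref{palfy} and generates the same variety as $\m F_n$. If $\m B$ is essentially unary, apply Lemma~\ref{rigid}(1). Otherwise Lemma~\ref{affine} applies, with $R$ a division ring.

If every unary term operation has coefficient $1$, then $\m B$ is idempotent by Lemma~\ref{rigid}(2). So it is term equivalent to an affine space.

Suppose instead that $u(x)=ax+c$ is a term operation with $a\ne1$. For $r=(1-a)^{-1}$, the term operation $ru(x)+(1-r)x$ is constant. It is the only constant unary term operation, by Lemma~\ref{rigid}(2). So $\m B$ is term equivalent to a vector space.
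\end{proof}

When $\m F_{n-1}$ has two elements, we use a small part of Post's classification \cite{post}. An operation on $\{0,1\}$ is \emph{self-dual} if it commutes with $x+1$. A clone of self-dual operations either is generated by a subset of $\{x+1,\ x+y+z\}$ or contains the majority operation. If it contains both $x+1$ and the majority operation, then it consists of all self-dual operations.

\begin{thm}\label{main}
Let $n\ge3$. A variety $\V$ is free in rank $n$ if and only if $\m F_n$ generates a standard variety. In this case every algebra in $\V$ that has rank at most $n$ and more than one element is free.
\end{thm}

\begin{proof}
Suppose that $\m F_n$ generates a standard variety $\W$. Then $\W$ contains all $n$-generated members of $\V$, and the two varieties have the same free algebras on at most $n$ generators. This proves the ``if'' part and the last sentence. The same argument works for $n=2$.

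Conversely, let $\V$ be free in rank $n$. By Lemma~\ref{large} we may assume that $\m B=\m F_{n-1}$ has two elements. Then $n=3$ and $B=\{x_1,x_2\}$. The algebra $\m B$ is idempotent, and interchanging its elements is an automorphism, so its operations are self-dual.

If $\m B$ had a majority term $t$, then $\varepsilon_b(t)=b=\varepsilon_b(x_3)$ for both $b\in B$. Lemma~\ref{evaluation}(2) would give $t(x_1,x_2,x_3)=x_3$, which is false for a majority term. So $\m B$ is term equivalent to a set or to an affine space over $\GF(2)$. Now apply Lemma~\ref{evaluation}(4).
\end{proof}

\begin{thm}\label{ranktwo}
A variety $\V$ is free in rank $2$ if and only if one of the following holds.
\begin{enumerate}
\item $\m F_2$ generates a standard variety.
\item $\V$ is idempotent and $\m F_2$ is simple.
\item $\m F_2\cong\m S^2$, where $\m S$ is a two-element algebra whose term operations are exactly the self-dual operations.
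\end{enumerate}
\end{thm}

\begin{proof}
We have seen that (1) is sufficient. If $\V$ is idempotent, then Lemma~\ref{critical}(3) for $n=2$ says precisely that $\m F_2$ is simple. In case (3), each element of $\m S^2$ generates a two-element subalgebra, so $\m S^2$ has rank $2$. Since $\m S$ has a majority term, the proper quotients of $\m S^2$ are trivial or isomorphic to $\m S$. They have rank at most $1$, so Lemma~\ref{critical} applies.

Now let $\V$ be free in rank $2$. By the preceding paragraph and Lemma~\ref{large}, we may assume that $\m B=\m F_1$ has exactly two elements. Name them $1=x_1$ and $0=u(x_1)$.

Suppose that $u(0)=1$. Then the endomorphism $x_1\mapsto u(x_1)$ interchanges $0$ and $1$. So the clone of $\m B$ is self-dual, and it contains $u(x)=x+1$. By Lemma~\ref{rigid}(2) it does not consist of affine maps over $\GF(2)$. Hence it contains all self-dual operations. A binary self-dual operation is specified by arbitrary values at $(0,0)$ and $(0,1)$, so $\m F_2\cong\Clo_2(\m B)\cong\m B^2$. This is (3).

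Suppose that $u(0)=0$. The unary term operations are then $x$ and $0$. So every term operation is a multilinear polynomial over $\GF(2)$ with zero constant term. If one of them is not linear, choose a minimal monomial of degree at least $2$ in it. Substitute $x$ for one variable of that monomial, $y$ for its other variables, and $0$ for all remaining variables. We obtain a term operation $t(x,y)=xy+ax+by$.

After interchanging $x$ and $y$ if necessary, we have $(a,b)\ne(1,0)$. Then $t(1,y)$ is $y$, $0$ or $1$. By Lemma~\ref{evaluation}(2), $t(x_1,x_2)$ equals $x_2$, $u(x_1)$ or $x_1$, although $t$ is not linear. This contradiction shows that all term operations are linear. So $\m B$ is term equivalent to a pointed set or a vector space over $\GF(2)$, and (1) holds.
\end{proof}

We can now pass from $\m F_n$ to the whole variety.

\begin{cor}\label{whole}
A variety $\V$ is standard if and only if it is free in infinitely many ranks. If $n\ge4$ and the basic operations of $\V$ have arity at most $n$, then $\V$ is standard if and only if it is free in rank $n$.
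\end{cor}

\begin{proof}
Standard varieties are free in every rank $n\ge2$. If $\V$ is free in rank $n\ge3$, then $\m F_n$ generates a standard variety $\W$. This variety is also generated by the subalgebra $\m F_2$, so it does not depend on $n$. Any infinitely many of the algebras $\m F_n$ generate $\V$, and the first statement follows.

For the second, note that $\V$ and $\W$ satisfy the same identities in at most $n$ variables. It suffices to show that such identities axiomatize $\W$. Choose terms for the usual operations of $\W$. For pointed sets take $0(x)$, and for vector spaces take $x+y$ and the $rx$. For affine spaces take $p(x,y,z)=x-y+z$ and $q_r(x,y)=rx+(1-r)y$.

Then $\W$ is axiomatized by the usual laws for these terms, together with identities expressing each basic operation through them. The latter need at most $n$ variables. The former need at most three, except for affine spaces, where four suffice. In that case the laws say that, for each $e$, the operations $p(x,e,y)$, $p(e,x,e)$ and $q_r(x,e)$ define a vector space with zero $e$, in which $p$ and $q_r$ are given by the formulas above.
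\end{proof}

\section{Quasivarieties whose finitely generated members are free}

Givant's paper \cite{givant} deals with universal Horn classes, so it is natural to ask about quasivarieties. Here new examples appear, such as torsion-free abelian groups. We return to the notation $\Q$ and $\m F_n$ of Section~3.

The chains \eqref{chain} are no longer available. We replace them with projective unifiers in the sense of Ghilardi \cite{ghilardi}.

\begin{lm}\label{unifier}
Let $\Q$ be free in rank $n$. Let $s$ and $t$ be $k$-ary terms, $1\le k\le n$, such that $\Q$ satisfies $s(x,\dots,x)=t(x,\dots,x)$. Then there are $k$-ary terms $\rho_1,\dots,\rho_k$ such that, in every member of $\Q$, the map
\[
\m a\mapsto(\rho_1(\m a),\dots,\rho_k(\m a))
\]
is a retraction onto the set of solutions of $s=t$.
\end{lm}

\begin{proof}
Let $\m A_j$ be the algebra presented in $\Q$ by generators $x_1,\dots,x_k$, $y_1,\dots,y_j$ and the relation $s(\m x)=t(\m x)$. The rank of $\m A_0$ is at most $n$, and the rank of $\m A_{j+1}$ exceeds that of $\m A_j$ by at most one. Sending every $x_i$ to $y_1$ maps $\m A_n$ onto the free algebra on $y_1,\dots,y_n$. So $\m A_n$ has rank at least $n$.

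Hence some $\m A_j$ has rank exactly $n$ and is free. Its retract $\m A_0$ is projective, so the natural surjection $\m F_k\to\m A_0$ has a section. Let $\rho_i$ be the image of the $i$th generator under this section. Then the tuple $(\rho_i)$ solves $s=t$ in $\m F_k$, and $\rho_i(\m x)=x_i$ holds in $\m A_0$. These are the two required properties.
\end{proof}

Call an operation $f$ \emph{essentially injective} if $f(\m a)=f(\m b)$ implies $a_i=b_i$ whenever $f$ depends on its $i$th variable.

\begin{thm}\label{dichotomy}
Let $\Q$ be free in rank $n\ge4$, and let $\m B=\m F_{n-1}$.
\begin{enumerate}
\item If some term operation of $\m B$ is a shift, then Lemma~\ref{affine} applies to $\m B$. In particular, $\m B$ is polynomially equivalent to a module.
\item Otherwise, every term operation of $\m B$ of arity at most $n/2$ is essentially injective.
\end{enumerate}
\end{thm}

\begin{proof}
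The algebra $\m B$ has at least three elements, and it has the two-point property by Lemma~\ref{evaluation}.

[Item (1)] Let $m$ be the shift, and let $G$ be given by Lemma~\ref{group}. By parts (1) and (3) of that lemma, the equation
\[
m(x_1,x_1,x_2)=m(x_1,x_4,x_3)
\]
is equivalent in $\m B$ to $x_1-x_2+x_3-x_4=0$. Apply Lemma~\ref{unifier} to it, obtaining $\rho_1,\dots,\rho_4$.

The function $\rho_i(\m x)-x_i$ vanishes at all tuples $(x,x,z,z)$ and $(x,y,y,x)$. By Lemma~\ref{group}(2) it is a sum of unary functions that vanish at $0$. Evaluating at $(x,x,0,0)$, $(0,x,x,0)$ and $(0,0,x,x)$, we find $\gamma_i\colon B\to G$ with $\gamma_i(0)=0$ and
\[
\rho_i(\m x)=x_i+\gamma_i(x_1)-\gamma_i(x_2)+\gamma_i(x_3)-\gamma_i(x_4).
\]
The equality $\rho_1-\rho_2+\rho_3-\rho_4=0$, evaluated at $(y,0,0,0)$, gives
\begin{equation}\label{gammas}
y=-\gamma_1(y)+\gamma_2(y)-\gamma_3(y)+\gamma_4(y).
\end{equation}
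Put $m_i(v,y,z)=\rho_i(v,v,y,z)$ for $i=1,2$, and $m_i(v,y,z)=\rho_i(y,z,v,v)$ for $i=3,4$. In all four cases $m_i(v,y,z)=v+\gamma_i(y)-\gamma_i(z)$. By \eqref{gammas},
\[
m_4\big(m_3(m_2(m_1(v,z,y),y,z),z,y),y,z\big)=v+y-z.
\]
So the hypothesis of Lemma~\ref{affine} holds.

[Item (2)] Let $f$ be a $k$-ary term with $2k\le n$. Apply Lemma~\ref{unifier} to the equation $f(\m x)=f(\m y)$. Write $\rho_i(\m x,\m y)$ and $\rho_i'(\m x,\m y)$ for the terms corresponding to $x_i$ and $y_i$. Both take the value $x_i$ when $\m x=\m y$.

Suppose that one of them depends on $x_j$ or $y_j$, where $j\ne i$. Substitute $y$ for that variable, $z$ for the other one of $x_j,y_j$, and $v$ for all remaining variables. By Lemma~\ref{cancel} the result is a shift, contrary to assumption. So $\rho_i$ and $\rho_i'$ depend only on $x_i$ and $y_i$.

Now let $f$ depend on its $i$th variable. In the identity
\[
f(\rho_1,\dots,\rho_k)=f(\rho_1',\dots,\rho_k')
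\]
put $y_j=x_j$ for all $j\ne i$. Lemma~\ref{cancel} gives $\rho_i=\rho_i'$ on $\m B$. Hence $f(\m a)=f(\m b)$ implies $a_i=\rho_i(\m a,\m b)=\rho_i'(\m a,\m b)=b_i$.
\end{proof}

A \emph{semifir} is a nonzero ring whose finitely generated left ideals are free, and for which $R^k\cong R^l$ implies $k=l$. We need one fact about semifirs \cite[Section~2.3]{cohn}. If a row $\m r$ and a column $\m y$ over a semifir satisfy $\m r\m y=0$, then there is an invertible matrix $U$ such that, for each $i$, the $i$th entry of $\m rU$ or of $U^{-1}\m y$ is zero.

Call a module or affine module \emph{locally free} if its finitely generated subalgebras are free.

\begin{thm}\label{quasi}
The finitely generated members of a nontrivial quasivariety $\Q$ are all free if and only if $\Q$ is definitionally equivalent to one of the following:
\begin{enumerate}
\item the variety of sets;
\item the class of locally free modules over a semifir;
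\item the class of locally free affine modules over a semifir;
\item a quasivariety with a constant $0$ forming a one-element subalgebra, in which all term operations are essentially injective, and every finite generating set of a member contains a free generating set.
\end{enumerate}
The classes in (2) and (3) are quasivarieties for every semifir.
\end{thm}

\begin{proof}
Assume that the finitely generated members of $\Q$ are free. The one-element algebra is then $\m F_1$ or $\m F_0$. So either $\Q$ is idempotent, or it has a constant $0$ forming a one-element subalgebra. In both cases $\m F_1$ has rank $1$. By Lemma~\ref{critical} and induction, $\Q$ is free in every rank $n\ge1$. By Lemma~\ref{evaluation}(4), all the algebras $\m F_n$ with $n\ge3$ generate the same variety, namely the one generated by $\Q$. Thus a term is a shift on one of them if and only if it is a shift on all of them.

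Suppose that there is such a term. By Theorem~\ref{dichotomy} and Lemma~\ref{affine}(3), $\m F_3$ is term equivalent to a faithful module or affine module over a ring $R$. So $\Q$ generates the variety of all $R$-modules or of all affine $R$-modules. A quasivariety is determined by its finitely generated members, so $\Q$ consists exactly of the locally free ones.

A finitely generated left ideal of $R$ is a finitely generated member of $\Q$, and so is free. In the affine case this uses the fact that free affine modules are the reducts of free modules. Also, $R^k\cong R^l$ implies $k=l$, because $\m F_n$ has rank $n$ for all $n$. So $R$ is a semifir, and (2) or (3) holds.

Suppose that there is no such term. By Theorem~\ref{dichotomy}, each term is essentially injective on $\m F_n$ for all large $n$, and hence throughout $\Q$. If $\Q$ is idempotent, then $f(\m x)=f(f(\m x),\dots,f(\m x))$ shows that every term $f$ is a projection. This is (1).

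Otherwise it remains to verify the last condition in (4). Let $\m A\in\Q$ be generated by $a_1,\dots,a_k$ and freely generated by $b_1,\dots,b_l$, where we may assume $l\geq1$. Write $a_i=s_i(\m b)$ and $b_j=t_j(\m a)$. Then $\Q$ satisfies
\[
t_j(s_1(\m y),\dots,s_k(\m y))=y_j.
\]
Fix $j$, and choose $i$ so that $t_j$ depends on its $i$th variable. By essential injectivity, $s_i(\m y)$ is determined by $y_j$. So $s_i(\m y)=u(y_j)$ for a unary term $u$. Substituting $t_j(\m z)$ for $y_j$ and using essential injectivity again gives $u(t_j(\m z))=z_i$.

Thus $t_j(z,\dots,z)$ is a right inverse of $u$. It is a two-sided inverse, since $u$ is nonconstant and therefore injective. So $a_i=u(b_j)$ may replace $b_j$ in the free generating set. Doing this for each $j$ proves (4).

The converse is immediate from the definitions. It remains to show that (2) and (3) are quasivarieties. Let $R$ be a semifir. Consider the quasi-identities
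\begin{equation}\label{flat}
s_1y_1+\dots+s_jy_j=0\ \Longrightarrow\ y_1=\dots=y_j=0
\end{equation}
that hold in $R$. They hold in every locally free module.

Conversely, let a module satisfying them be generated by a column $\m a$ of least possible length. Suppose that $\m r\m a=0$ with $\m r\ne\m 0$. Repeated use of the quoted fact gives an invertible $U$ such that the nonzero entries of $\m rU$ are the coefficients of one of the quasi-identities \eqref{flat}. Then the generating column $U^{-1}\m a$ has a zero entry, contradicting minimality. So $\m a$ is a basis, and \eqref{flat} axiomatizes (2). Replacing each $y_i$ by $y_i-z$ gives axioms for (3).
\end{proof}

Case (4) contains more than pointed sets, as a variant of Maltsev's locally free algebras \cite{malcev} shows. Take a constant $0$ and a binary product. Impose $0\cdot0=0$, the quasi-identity $xy=zw\Rightarrow(x=z\ \&\ y=w)$, and the quasi-identities $t=x\Rightarrow x=0$ for all terms $t\ne x$ in which $x$ occurs. The terms having no subterm $0\cdot0$ form a nontrivial model.

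Suppose that two distinct such terms agree at an irredundant generating tuple $\m a$ of a model, and choose a shortest such pair. By cancellation one of them is a variable $x_i$. Then $a_i$ is either $0$ or generated by the other entries, a contradiction. So $\m a$ is a free generating set.

\section{Discussion}

We first return to the large rank question of \cite{kks}. Theorem~4.1 of that paper answers it for locally finite varieties. The authors observe that, in general, the hypothesis can hold vacuously because the ranks of the finitely generated algebras are bounded. This is the only obstruction.

\begin{thm}\label{largerank}
Let $k\ge0$, and let $\V$ be a nontrivial variety in which every finitely generated algebra of rank greater than $k$ is free. Then either every finitely generated algebra in $\V$ has rank at most $k$, or $\V$ is standard.
\end{thm}

\begin{proof}
Suppose that some algebra has finite rank $n>k$. Then $\V$ is free in rank $n$. By Lemma~\ref{critical} there is an algebra of rank $n+1$, so $\V$ is free in that rank too, and so on. Apply Corollary~\ref{whole}.
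\end{proof}

The first alternative is impossible in a locally finite variety. It is also impossible if all finitely generated algebras are free, as the first paragraph of the proof of Theorem~\ref{quasi} shows. So Theorem~\ref{largerank} contains both the main theorem of \cite{kks} and its locally finite variant.

Next consider the small rank question. By Theorem~\ref{main}, the ranks $n\ge2$ in which a variety is free form an initial segment of $\{2,3,\dots\}$. Each segment $\{2,\dots,n\}$ occurs: in \cite[Theorem~4.2]{kks} it is realized by sets equipped with an $(n+1)$-ary semiprojection. Such examples are made by modifying a standard variety without changing its $n$-generated algebras. Theorem~\ref{main} shows that, for $n\ge3$, every example agrees with a standard variety in this way. The same examples show that the arity bound in Corollary~\ref{whole} cannot be raised to $n+1$.

The lower bounds on $n$ are also sharp.
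\begin{itemize}
\item Theorem~\ref{main} fails for $n=2$. One counterexample comes from Theorem~\ref{ranktwo}(3). Another is the variety generated by the two-element majority algebra, which is its own free algebra on two generators.
\item The second statement of Corollary~\ref{whole} fails for $n=3$. Consider the Steiner quasigroups satisfying $x(yz)=(xy)(xz)$. Their $3$-generated members are affine spaces over $\GF(3)$, but there is a member with $81$ elements that is not an affine space \cite{hall}.
\item The dichotomy of Theorem~\ref{dichotomy} does not extend to $n=3$, even for binary operations. Convex subsets of real vector spaces form a quasivariety under the operations $rx+(1-r)y$, $0<r<1$. Its members of rank $3$ are triangles, which are free. But $\m F_2=[0,1]$ is not polynomially equivalent to a module, and its midpoint operation is not essentially injective.
\end{itemize}

Finally, ``finitely generated'' cannot be replaced by ``finitely presented'' in the theorem of \cite{kks}. Let $R$ be the endomorphism ring of a vector space of countably infinite dimension, modulo the ideal of maps of finite rank. This ring is von Neumann regular, so each finitely presented $R$-module is a finite direct sum of principal left ideals \cite[Chapters~1--2]{goodearl}. Every nonzero principal left ideal is generated by the image of an idempotent of infinite rank, and so is isomorphic to $R$. Thus all finitely presented $R$-modules are free. Since $R\cong R^2$ as modules, the variety of $R$-modules is not standard.

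\end{document}
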